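# A short proof of the global handle splitting theorem for embedded cobordisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodzik and Powell proved that an embedded cobordism of manifolds with boundary, of codimension at least two, splits into left and right product cobordisms ordered by index. We give a short proof that does not split handles. One flow carries all critical points out of the cobordism. The critical points of the restriction to the boundary are then sorted, and the substitution $x\mapsto x^2$ in a collar puts them in the required form. The proof also removes the handles of extreme index, and it extends to codimension one.

## 1. Statements

### The setting

We use the setting of [BP]. Let $Z$ be a closed $m$-manifold, let $X=Z\times[0,1]$, and let $F_0\colon X\to[0,1]$ be the projection. An *embedded cobordism* is a compact $(n+1)$-dimensional submanifold with corners $\Omega\subset X$, transverse to $\partial X$, with
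$$\partial\Omega=\Sigma_0\cup Y\cup\Sigma_1,\qquad \Sigma_j=\Omega\cap(Z\times\{j\}),\qquad \partial Y=Y\cap\partial X=\partial\Sigma_0\cup\partial\Sigma_1 .$$
Its codimension is $m-n$.

Let $f\colon\Omega\to[0,1]$ satisfy $f^{-1}(j)=\Sigma_j$ for $j=0,1$, and suppose that all critical points of $f$ and of $f|_Y$ are nondegenerate. Then $f$ is

* a *Morse function* if every critical point of $f|_Y$ is a critical point of $f$ [BNR, BP];
* an *m-function* if no critical point of $f|_Y$ is a critical point of $f$ [JR, Ha].

As in [BP], it is a standing assumption that $F_0|_\Omega$ is Morse.

Let $p\in Y$ be a critical point of a Morse function $f$, and let $k$ be its index for $f|_Y$. Its index for $f$ is $k$ or $k+1$. It is called *boundary unstable* in the first case and *boundary stable* in the second. This agrees with the definition by gradient flows [BNR, §2.1].

An *elementary index $i$ right* (respectively *left*) *product cobordism* is a cobordism carrying a Morse function whose only critical point is boundary unstable (respectively stable) of index $i$. The names come from a classical fact [BNR, §2]: if all critical points are boundary unstable (respectively stable), then the cobordism is a *right* (respectively *left*) *product*. That is, up to corners, it is the product of its top (respectively bottom) with an interval.

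A *homotopy through submersions* is a path of functions $F_t\colon X\to[0,1]$ without critical points, with $F_t(Z\times\{j\})=j$, such that $F_t|_\Omega$ is Morse except at finitely many $t\in(0,1)$.

For $i\in\{-\frac12,0,\frac12,\dots,n+1\}$ put
$$I_i=\Big[\frac{2i+1}{2n+4},\frac{2i+2}{2n+4}\Big].$$

### The known result

**Theorem A** (Global Handle Splitting Theorem [BP]). *Suppose that $m-n\ge2$ and that $\Omega$, $\Sigma_0$, $\Sigma_1$ have no closed components. Then $F_0$ is homotopic through submersions to a function $F$ for which the pieces $\Omega_i=\Omega\cap F^{-1}(I_i)$ are as follows.*

* *$\Omega_{-1/2}$ and $\Omega_{n+1}$ are given by sequences of handle attachments of index $0$ and $n+1$ respectively.*
* *For $k=0,\dots,n$, the piece $\Omega_k$ is a right product, given by a sequence of elementary index $k$ right product cobordisms.*
* *For $k=0,\dots,n$, the piece $\Omega_{k+1/2}$ is a left product, given by a sequence of elementary index $k+1$ left product cobordisms.*

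The non-embedded version is due to Borodzik, Némethi and Ranicki [BNR]. In codimension one, [BP] proves a weaker statement. There, interior critical points of index $0,1,n,n+1$ may remain, and left and right products of the same index are not ordered.

The only proof of Theorem A that I know of is the one in [BP]. It has four parts:

1. a rearrangement theorem for interior, boundary stable and boundary unstable critical points;
2. an analysis of the components of level sets, building on [BNR, §4], which joins each interior critical point of index $1,\dots,n$ to $Y$ inside its own level;
3. the splitting theorem [BNR, Theorem 3.1], based on a normal form along such an arc;
4. an extension of that splitting to $X$ through submersions.

### What is new

The proof below does without parts 2–4. From part 1 it needs only an exchange of two points of $Y$, which we prove in full. It gives the following stronger result.

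**Theorem B.** *Suppose that every component of $\Omega$ meets $Y$. Suppose also that $m-n\ge2$, or that $m-n=1$ and $n\ge1$. Then $F_0$ is homotopic through submersions, relative to a neighbourhood of $\partial X$, to a function $F$ such that:*

* *the Morse function $F|_\Omega$ has no interior critical points, and its critical values are distinct;*
* *each boundary unstable point of index $k$ has its value in the interior of $I_k$;*
* *each boundary stable point of index $k+1$ has its value in the interior of $I_{k+1/2}$.*

**Theorem B implies Theorem A.** A component of $\Omega$ that misses $Y$ is either closed or bounded by closed components of $\Sigma_0\cup\Sigma_1$. So Theorem B applies under the hypotheses of Theorem A. Cutting $\Omega_k$ and $\Omega_{k+1/2}$ between consecutive critical values gives the required elementary cobordisms. The pieces $\Omega_{-1/2}$ and $\Omega_{n+1}$ contain no critical points, so their sequences of handles are empty. ∎

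The proof uses only textbook differential topology: the Morse lemma, tubular neighbourhoods, Sard's theorem and Thom's jet transversality theorem. Sections 2–5 treat codimension at least two, and so prove Theorem A. Section 6 adds codimension one.

Several ingredients are borrowed. Pushing critical points out through the boundary is a standard device; compare [K, Lemma 3.2]. Section 4 adapts Milnor's rearrangement argument [Mi, §4], using Sharpe's vector field [Sh] and Perron's membranes [Pe], as [BP] also does. That the local models of Morse functions and m-functions differ by $x^2$ versus $x$ is noted in [BB, §2.1].

The simplification comes from expelling the critical points *before* ordering anything. The arcs along which they leave then need not lie in level sets, and we need no control over the critical points that appear on $Y$.

## 2. Conventions

A *height function* is a smooth function on $X$ that has no critical points and equals $F_0$ near $\partial X$. It has no interior extrema, so it maps $\operatorname{Int}X$ into $(0,1)$.

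Paths of height functions are constant on a fixed neighbourhood of $\partial X$. We smooth concatenations of paths by strictly increasing reparametrisations, which keep finite sets of times finite. Note that neither $F_0|_\Omega$ nor $F_0|_Y$ has critical points near $\partial X$.

Let $p_1,\dots,p_r$ be all the critical points of $F_0|_\Omega$, including those on $Y$. Put $Y^\circ=Y\setminus\partial Y$. Enlarge $\Omega\setminus\partial X$ by an open external collar along $Y^\circ$. This gives a submanifold $\Omega^+\subset\operatorname{Int}X$ without boundary. Since the $p_j$ are nondegenerate, we may take the collar so thin that $F_0|_{\Omega^+}$ has no other critical points.

Choose a bicollar $Y^\circ\times\mathbb R\subset\Omega^+$ and a tubular neighbourhood $T\to\Omega^+$ in $\operatorname{Int}X$. Let $H=T|_{Y^\circ}$, an $m$-dimensional hypersurface containing $Y^\circ$. The part of $T$ over the bicollar is an open set
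$$H\times\mathbb R\subset\operatorname{Int}X,\qquad\text{with}\quad \Omega\cap(H\times\mathbb R)=Y^\circ\times[0,\infty). \tag{1}$$

We use three terms.

* A height function $F$ is *tame* if $F|_H$ has no critical point on $Y^\circ$. This is automatic at regular points of $F|_Y$.
* A tame height function $F$ is *clean* if $F|_\Omega$ has no critical points, and $F|_Y$ has nondegenerate critical points with distinct values.
* A path of tame height functions $F_t$ is *good* if $F_t|_\Omega$ is an m-function for all but finitely many $t$.

The projection $F_0$ is tame. Indeed, at a critical point $p$ of $F_0|_Y$ the nonzero covector $dF_0$ vanishes on $T_p\Omega$, and $T_p\Omega+T_pH=T_pX$.

Finally, let $f$ be an m-function and $p$ a critical point of $f|_Y$ of index $k$. Call $p$ *inward* if $df_p$ is positive on vectors pointing into $\Omega$, and *outward* otherwise. Define its *weight* by
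$$\omega(p)=k\quad\text{if $p$ is inward},\qquad \omega(p)=k+\tfrac12\quad\text{if $p$ is outward}.$$

## 3. Expelling the critical points

**Lemma 1.** *If every component of $\Omega$ meets $Y$ and $m-n\ge2$, there is a good path from $F_0$ to a clean function.*

*Proof.* There is a compactly supported vector field $v$ on $\Omega^+$ whose time-one flow carries every $p_j$ out of $\Omega$, and which is transverse to $Y$ at those $p_j$ that lie on $Y$.

To construct it, note that the component of $\Omega^+$ containing $p_j$ has points outside $\Omega$. If $n\ge1$, choose disjoint embedded arcs $\gamma_j\colon[0,1]\to\Omega^+$ with $\gamma_j(0)=p_j$ and $\gamma_j(1)\notin\Omega$, starting transversally to $Y$ when $p_j\in Y$. They can be chosen one at a time, since finitely many disjoint points and compact arcs do not disconnect a boundaryless manifold of dimension at least two. Let $v$ extend their velocity fields. If $n=0$, the component is an open interval with an end outside $\Omega$, and we let $v$ push its critical points towards that end.

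Extend $v$ to a compactly supported field on $\operatorname{Int}X$, with flow $\Phi_t$, and put
$$F_t=F_0\circ\Phi_{-t}.$$
These are height functions. The critical points of $F_t|_{\Omega^+}$ are the points $\Phi_t(p_j)$, so $F_1|_\Omega$ has none.

It remains to make the path generic. Consider the following events at a pair $(z,t)$.

| | Event | Variables | Conditions |
|---|---|---|---|
| (a) | $z\in\Omega$ is a degenerate critical point of $F_t\vert_\Omega$ | $n+2$ | $n+2$ |
| (b) | $z\in Y$ is a degenerate critical point of $F_t\vert_Y$ | $n+1$ | $n+1$ |
| (c) | $z\in Y$ is a critical point of $F_t\vert_\Omega$ | $n+1$ | $n+1$ |
| (d) | $z\in Y^\circ$ is a critical point of $F_t\vert_H$ | $n+1$ | $m$ |

None occurs near $\partial X$. For small $\delta$, none occurs when $0<t\le\delta$: the closed conditions (a), (b), (d) fail at $t=0$, and the points $\Phi_t(p_j)$ leave $Y$ at once.

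Thom's theorem says that the functions whose jets are transverse to finitely many given submanifolds of the jet bundle are dense [Hi, Chapter 3, §2]. Apply it to the function $(z,t)\mapsto F_t(z)$ and to the four conditions on its 2-jet, stratifying (a) and (b) by the corank of the Hessian. Cut off the perturbation near $\partial X$ and within $0<t<\delta$, where no event occurs, so that the path is unchanged near $\partial X$ and near $t=0$.

By the counts in the table, event (d) now never occurs, since $m>n+1$. Hessians of corank at least two do not occur either. For $t\ge\delta$ the solutions of (a), (b), (c) are isolated and form a compact set, so there are finitely many. A small perturbation creates no critical points of $F_t$ or of $F_1|_\Omega$. Generically, $F_1|_Y$ also has nondegenerate critical points with distinct values. So the path is good and $F_1$ is clean. ∎

## 4. Sorting

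We use general position in the following form.

> **(GP)** Let $A,B$ be submanifolds of a manifold $M$, all without boundary, with $A,B$ closed as subsets. Suppose that $A\cap B$ is compact and $\dim A+\dim B<\dim M$. Then the time-one map of some compactly supported vector field moves $A$ off $B$.

To see this, take compactly supported fields $V_1,\dots,V_N$ spanning $TM$ over a compact neighbourhood $Q$ of $A\cap B$. Let $\phi_s$ be the time-one map of $\sum s_jV_j$. For small $s$, the set $\phi_s(A\setminus\operatorname{Int}Q)$ misses $B$ by compactness of the supports. For almost all small $s$, so does $\phi_s(A\cap\operatorname{Int}Q)$, by Sard's theorem.

**Lemma 2.** *Let $m-n\ge1$ and let $F$ be clean. Then there is a good path from $F$ to a clean function $G$ such that $G(p)\in\operatorname{Int}I_{\omega(p)}$ for every critical point $p$ of $G|_Y$.*

*Proof.* Suppose that $p,p'$ are critical points of $F|_Y$ with consecutive values $F(p)<F(p')$ and with $\omega(p)>\omega(p')$. We exchange their order by a good path, keeping all critical points, all weights and all other critical values.

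This suffices. After finitely many exchanges the weights are in nondecreasing order. We then compose with an isotopy of $[0,1]$, fixed near the endpoints, that moves the critical values into the required intervals.

Let $k,k'$ be the indices of $p,p'$ for $F|_Y$, so that $k\ge k'$. Choose
$$0<a<F(p)<c<F(p')<b<1$$
with no other critical value of $F|_Y$ in $[a,b]$. Put $L=F^{-1}(c)$.

**Step 1: a vector field.** Call a vector field *adapted* if it is tangent to $\Omega$ along $\Omega$ and to $Y$ along $Y$. Its flow preserves the three strata $Y$, $\Omega\setminus Y$ and $X\setminus\Omega$.

Near $p$ take coordinates $(y_-,y_+,x',w)$ in which $\Omega=\{w=0,\ x'\ge0\}$ and $(y_-,y_+)\in\mathbb R^k\times\mathbb R^{n-k}$ are Morse coordinates for $F|_Y$. Define $x$ by
$$F=F(p)-|y_-|^2+|y_+|^2+x.$$
Then $x$ vanishes on $Y$, and $\partial x/\partial x'\ne0$ at $p$ because $p$ is a regular point of $F|_\Omega$. So $x$ can replace $x'$ as a coordinate. Now $\Omega=\{w=0,\ x\ge0\}$ if $p$ is inward, and $\Omega=\{w=0,\ x\le0\}$ if $p$ is outward. The field
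$$\xi=(-y_-,\ y_+,\ x^2+|w|^2,\ 0)$$
is adapted, and $\xi F=2|y_-|^2+2|y_+|^2+x^2+|w|^2$. Do the same near $p'$.

Every other point of $F^{-1}[a,b]$ is a regular point of $F$ on its own stratum, so near it there is an adapted field along which $F$ has positive derivative. A partition of unity gives an adapted field $\xi$ on $F^{-1}[a,b]$ that equals the models near $p,p'$ and has $\xi F>0$ except at $p,p'$.

**Step 2: two discs.** The backward trajectory of a point of $L$ either reaches level $a$ or converges to $p$. In the model, the points that converge backwards to $p$ form the half-space $\{y_-=0,\ w=0,\ x\ge0\}$. For small $\eta>0$ this meets level $F(p)+\eta$ in the disc $x=\eta-|y_+|^2\ge0$.

Flowing this disc up to $L$, we see that the points of $L$ that never reach level $a$ form a compact $(n-k)$-disc $D$. Its boundary lies in $Y$. Its interior lies in $\Omega\setminus Y$ if $p$ is inward, and outside $\Omega$ if $p$ is outward.

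Likewise, the half-space $\{y_+=0,\ w=0,\ x\le0\}$ at $p'$ shows that the points of $L$ that never reach level $b$ form a compact $k'$-disc $D'$. Its boundary lies in $Y$. Its interior lies in $\Omega\setminus Y$ if $p'$ is outward, and outside $\Omega$ if $p'$ is inward.

**Step 3: making the discs disjoint.** The dimension inequality of (GP) holds in each stratum of $L$.

* The boundaries lie in $Y\cap L$, and $(n-k-1)+(k'-1)<n-1$.
* If both interiors lie in $\Omega\cap L$, then $p$ is inward and $p'$ is outward. So $k>k'$, and $(n-k)+k'<n$.
* If both interiors lie in $L\setminus\Omega$, then $(n-k)+k'\le n<m$.

Apply (GP) first to the boundaries. After that, the interiors meet in the compact set $D\cap D'$. If they lie in the same stratum, apply (GP) there. Each time, extend the field given by (GP) to an adapted field $V$ on $L$, vanishing near $Y$ the second time.

Each of these two moves of $D$ is realised by a change of $\xi$. Rescale so that $\xi F=1$ near $L$, and use the flow to identify a thin layer below $L$ with $L\times[c-\eta,c]$. The strata are products in this layer. Add $\rho(F)V$ to $\xi$, where $\rho$ is supported in $(c-\eta,c)$ and has integral $1$. The new field is adapted, $\xi F$ and $D'$ are unchanged, and $D$ is moved by the time-one map of $V$. So we may assume that $D\cap D'=\varnothing$.

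**Step 4: the exchange.** Choose a smooth $\mu\colon L\to[0,1]$ equal to $1$ near $D$ and to $0$ near $D'$. Extend it to be constant on the trajectories that cross $L$. On the rest of $F^{-1}[a,b]$, put $\mu=1$ below $L$ and $\mu=0$ above $L$.

This function is smooth. Indeed, the trajectories through $L\setminus D$ sweep out an open subset $(L\setminus D)\times[a,c]$ of $F^{-1}[a,c]$, and below $L$ the function $1-\mu$ has compact support in this subset. The same holds above $L$ for $\mu$ and $D'$. This also shows that $\mu=1$ near $p$ and $\mu=0$ near $p'$. By construction, $\xi\mu=0$.

Let $\alpha$ be a diffeomorphism of $[a,b]$, equal to the identity near the endpoints, with $\alpha(F(p))>F(p')$. For $t\in[0,1]$ put
$$G_t=F+t\mu\cdot(\alpha\circ F-F)$$
on $F^{-1}[a,b]$, and $G_t=F$ elsewhere. On $F^{-1}[a,b]\setminus\{p,p'\}$ we have
$$\xi G_t=\big(1-t\mu+t\mu\,\alpha'(F)\big)\,\xi F>0 .$$
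Since $\xi$ is adapted, none of $G_t$, $G_t|_\Omega$, $G_t|_Y$ has a critical point there. Near $p$ and $p'$, the function $G_t$ is $F$ followed by an increasing diffeomorphism. Hence the path is good and preserves the critical points and their weights. Finally $G_1(p')<G_1(p)<b$, so $G_1$ is clean and the order is exchanged. ∎

## 5. Folding

One map converts all the m-functions of a good path into Morse functions.

**Lemma 3.** *Let $F_t$, $t\in[0,1]$, be a good path from the projection $F_0$ to a clean function $F_1$. There is a smooth map $P\colon X\to X$, fixing $Y$ pointwise, such that $F_0$ is homotopic through submersions to $F=F_1\circ P$, relative to a neighbourhood of $\partial X$. The critical points of $F|_\Omega$ are exactly those of $F_1|_Y$. For integer $k$, a point of weight $k$ becomes boundary unstable of index $k$, and a point of weight $k+\frac12$ becomes boundary stable of index $k+1$.*

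*Proof.* The critical points of all the $F_t|_Y$ lie in one compact set $K\subset Y^\circ$. By tameness and compactness there is a smooth, compactly supported $\chi\colon H\to[0,1]$, equal to $1$ near $K$, such that no $F_t|_H$ has a critical point on $\operatorname{supp}\chi$.

Choose a smooth $\sigma\colon\mathbb R\to\mathbb R$ with
$$\sigma(x)=x^2\ \text{ near }0,\qquad \sigma(x)=x\ \text{ for }|x|\ge1,\qquad \sigma'>0\ \text{ on }(0,\infty).$$
For $\varepsilon>0$ and $s\in[0,1]$ define, in the coordinates (1),
$$P_s(h,x)=\Big(h,\ x+s\chi(h)\big(\varepsilon\sigma(x/\varepsilon)-x\big)\Big).$$
This is the identity outside the compact set $S=\operatorname{supp}\chi\times[-\varepsilon,\varepsilon]$, so it extends by the identity to $X$. Put $P=P_1$.

*(i) For small $\varepsilon$, every $F_t\circ P_s$ is a height function.* Outside $S$ it equals $F_t$. At $(h,x)\in S$, its derivative in the $H$ directions is $d(F_t|_H)_h+O(\varepsilon)$, uniformly in $h,x,s,t$. This is nonzero for small $\varepsilon$. Fix such an $\varepsilon$.

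*(ii) $P_s$ fixes $Y$ and restricts to a diffeomorphism of $\Omega\setminus Y$. For $s<1$ it restricts to a diffeomorphism of $\Omega$.* On each ray $\{y\}\times[0,\infty)$, the map fixes $0$ and all large $x$. Its derivative there is $1-s\chi(y)+s\chi(y)\sigma'(x/\varepsilon)$, which is positive if $x>0$ or $s<1$.

*(iii) If $f=F_t|_\Omega$ is an m-function, then $f\circ P$ is Morse.* By (ii), the restriction to $Y$ is unchanged, and the interior critical points of $f\circ P$ correspond to those of $f$ under a diffeomorphism. Near a critical point $p$ of $f|_Y$ we have
$$f\circ P(y,x)=f(y,x^2/\varepsilon)=f(y,0)+\varepsilon^{-1}\,\partial_xf(p)\,x^2+(\text{terms of order at least }3),$$
with $\partial_xf(p)\neq0$. So $p$ is a nondegenerate critical point of $f\circ P$. It is boundary unstable if $p$ was inward, and boundary stable if $p$ was outward.

Now follow the path $F_0\circ P_s$ for $0\le s\le1$, and then the path $F_t\circ P$ for $0\le t\le1$. By (i), both consist of height functions. By (ii), the first is Morse on $\Omega$ for $s<1$. By (iii), the second is Morse on $\Omega$ for all but finitely many $t$, and in particular at $t=1$. So this is a homotopy through submersions. Since $F_1|_\Omega$ has no critical points, (iii) also gives the stated description of $F|_\Omega$. ∎

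**Proof of Theorem B for $m-n\ge2$.** Concatenate the paths of Lemmas 1 and 2, and apply Lemma 3. The map $P$ fixes $Y$, so the critical values stay where Lemma 2 put them. ∎

This completes the proof of Theorem A.

## 6. Codimension one

**Proof of Theorem B for $m-n=1$ and $n\ge1$.** The inequality $m-n\ge2$ was used only to exclude event (d) in Lemma 1. We exclude it instead by choosing the arcs $\gamma_j$ first and then fitting the tubular neighbourhood $T$ to them.

The normal bundle of $\Omega^+$ is trivial near the arcs. Choose there a vector field $e$ along $\Omega^+$ that is transverse to $\Omega^+$. At $p_j$ the nonzero covector $dF_0$ vanishes on the tangent space of $\Omega^+$. So we can choose the sign of $e$ near each arc to make $dF_0(e)>0$ at every $p_j$.

The arcs contain no other critical points of $F_0|_{\Omega^+}$. After adding to $e$ a large multiple of the gradient of $F_0|_{\Omega^+}$, we therefore have $dF_0(e)>0$ on a neighbourhood $B\subset\Omega^+$ of the arcs. Shrinking $B$, choose $T$ so that $T|_B=B\times\mathbb R$, with fibre coordinate $w$ and with $\partial_w=e$ along $B$.

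In Lemma 1, take $v$ supported in $B$. Extend it as $\lambda(w)v$, where $\lambda$ is compactly supported and equal to $1$ near $0$. For small $w$ the flow is $\Phi_t(z,w)=(\Phi_t(z),w)$. Hence $\partial_wF_t>0$ along $B$ for all $t$.

Since $H$ is a union of fibres of $T$, event (d) does not occur on $Y\cap B$. Near any other point of $Y$ we have $F_t=F_0$, and $F_0|_Y$ is regular there. So (d) never occurs, and this remains true after the small perturbation in Lemma 1. The rest of the proof is unchanged. ∎

**Remark.** The construction of [BP] replaces each interior critical point of index $1,\dots,n$ by exactly two boundary critical points. Theorem A does not assert this count, and the proof given here does not provide it.

## References

[BB] M. Borodzik and W. Buczyńska, *Families of Morse functions for manifolds with boundary*, arXiv:2507.15847.

[BNR] M. Borodzik, A. Némethi and A. Ranicki, *Morse theory for manifolds with boundary*, Algebr. Geom. Topol. 16 (2016), 971–1023; arXiv:1207.3066.

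[BP] M. Borodzik and M. Powell, *Embedded Morse theory and relative splitting of cobordisms of manifolds*, J. Geom. Anal. 26 (2016), 57–87; arXiv:1310.2287.

[Ha] B. Hajduk, *Minimal m-functions*, Fund. Math. 111 (1981), 179–200.

[Hi] M. W. Hirsch, *Differential Topology*, Graduate Texts in Mathematics 33, Springer, 1976.

[JR] A. Jankowski and R. Rubinsztein, *Functions with non-degenerate critical points on manifolds with boundary*, Comment. Math. Prace Mat. 16 (1972), 99–112.

[K] G. Katz, *Stratified convexity & concavity of gradient flows on manifolds with boundary*, arXiv:1406.6907.

[Mi] J. Milnor, *Lectures on the h-Cobordism Theorem*, Princeton University Press, 1965.

[Pe] B. Perron, *Pseudo-isotopies de plongements en codimension 2*, Bull. Soc. Math. France 103 (1975), 289–339.

[Sh] R. W. Sharpe, *Total absolute curvature and embedded Morse numbers*, J. Differential Geom. 28 (1988), 59–92.
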